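\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\def\Bx{\hfill{$\Box$}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf A SHORT PROOF FOR REFINED RESTRICTED PERMUTATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\begin{abstract}{\footnotesize \noindent
Let $s_n^k(\alpha)$ count the permutations of $\{1,2,\dots,n\}$ that avoid
the pattern $\alpha$ and have $k$ fixed points. Robertson, Saracino, and
Zeilberger proved that $s_n^k(132)=s_n^k(213)=s_n^k(321)$. We give a short
proof of this, and of the more general formula from which they deduced it,
by splitting a $132$-avoiding permutation in two ways: at its largest entry
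and at its last entry.}
\end{abstract}
\vskip 20pt

\section{\large Introduction}

We regard $\pi\in S_n$ as the word $\pi_1\pi_2\cdots\pi_n$, with $S_0$
consisting of the empty word. For a word $\sigma$, we write $\sigma+c$ for the
result of adding $c$ to every entry. A permutation {\it avoids} the pattern
$\alpha$ if none of its subsequences is in the same relative order as
$\alpha$, and $S_n(\alpha)$ denotes the set of such permutations in $S_n$.
Classically ([Knu], [SS]),
\begin{equation}\label{cat}
|S_n(132)|=|S_n(321)|=C_n=\frac{1}{n+1}\binom{2n}{n}.
\end{equation}
This is the only fact that our proof quotes.

Let $f(\pi)$ be the number of fixed points of $\pi$, and let $s_n^k(\alpha)$
count the $\pi\in S_n(\alpha)$ with $f(\pi)=k$. Robertson, Saracino, and
Zeilberger [RSZ] refined (\ref{cat}) to $s_n^k(132)=s_n^k(321)$. This is the
case $r=0$ of their Theorem 5.1, which concerns $132$-avoiding bijections from
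$\{1,\dots,n\}$ to $\{r+1,\dots,r+n\}$. They checked their formula against a
recurrence by a long double induction.

The shortest earlier proof that we know for $r=0$ is Elizalde's [Eli]. It uses
two bijections to Dyck paths, which turn fixed points into hills and into
centered tunnels, and then finds both generating functions, the second by
inclusion-exclusion. Elizalde and Deutsch [ED] treated all $r$ by composing
these two bijections with a third. Bijections that also preserve the number of
excedances, which we do not consider, are studied in [EP], [Rob], [BS], and
[BS2].

We treat all $r$ at once and work only with the permutations. For each of the
two patterns we ask what changes when $r$ increases by $1$, and the two answers
turn out to be the same. The parameter $r$ is from [RSZ], and its counterpart
for the pattern $321$ is from [ED]. The two splittings in Lemma \ref{split} are
standard. Under Krattenthaler's bijection [Kra], passing from one to the other
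is the familiar rotation $uXdY\mapsto XuYd$ of Dyck paths, or of noncrossing
matchings (see, e.g., [AE]). The new step, to our knowledge, is comparing the
two splittings to obtain Lemma \ref{rec132}.

\section{\large Weight-Enumerating 321-Avoiding Permutations}

\begin{defn}
For $n,r\geq 0$, let $g_r(\pi)$ be the number of fixed points of $\pi$ that
exceed $r$, and put
$$
A_{n,r}(x)=\sum_{\pi\in S_n(321)}x^{g_r(\pi)}.
$$
\end{defn}

Thus $A_{n,0}(x)=\sum_k s_n^k(321)x^k$, while $A_{n,r}(x)=C_n$ for $r\geq n$.

\begin{lemma}\label{rec321}
For $1\leq r\leq n$,
$$
A_{n,r-1}(x)-A_{n,r}(x)=(x-1)\,C_{r-1}\,A_{n-r,0}(x).
$$
\end{lemma}

\noindent
{\bf Proof.} We have $g_{r-1}(\pi)=g_r(\pi)+1$ if $\pi_r=r$, and
$g_{r-1}(\pi)=g_r(\pi)$ otherwise. So the left side is
$(x-1)\sum x^{g_r(\pi)}$, summed over the $\pi\in S_n(321)$ with $\pi_r=r$.

In such a $\pi$, there are as many larger entries before $r$ as smaller entries
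after it. One of each would form a $321$ with $r$, so there are none. Hence
$\pi=\sigma\;r\;(\tau+r)$ with $\sigma\in S_{r-1}(321)$ and
$\tau\in S_{n-r}(321)$. Every word of this form avoids $321$, since a
decreasing subsequence stays in one of its three parts. As $g_r(\pi)=f(\tau)$,
the sum equals $C_{r-1}A_{n-r,0}(x)$.
\Bx

\section{\large Weight-Enumerating 132-Avoiding Permutations}

\begin{defn}
The drop of the entry $\pi_i$ is $i-\pi_i$. For $n,r\geq 0$, let $f_r(\pi)$ be
the number of entries of $\pi$ with drop $r$, and put
$$
E_{n,r}(x)=\sum_{\pi\in S_n(132)}x^{f_r(\pi)}.
$$
\end{defn}

Since $f_r(\pi)$ counts the fixed points of the bijection
$i\mapsto\pi_i+r$, this is the polynomial $E_{n,r}(x)$ of [RSZ]. We have
$E_{n,0}(x)=\sum_k s_n^k(132)x^k$, while $E_{n,r}(x)=C_n$ for $r\geq n$.

\begin{lemma}\label{split}
Let $n\geq 1$. As $(\sigma,\tau)$ runs over all pairs in
$S_a(132)\times S_b(132)$, for all $a,b\geq 0$ with $a+b=n-1$, each of the
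words
$$
\pi=(\sigma+b)\;\,\boldsymbol{n}\;\,\tau
\qquad\mbox{and}\qquad
\pi'=(\sigma+b+1)\;\,\tau\;\,\boldsymbol{(b+1)}
$$
runs over $S_n(132)$ exactly once.
\end{lemma}

\noindent
{\bf Proof.} In a $132$-avoiding permutation, the entries before $n$ exceed
those after $n$, or else $n$ would be the $3$ of a $132$. Likewise, the entries
larger than the last entry precede those smaller than it, or else the last
entry would be the $2$ of a $132$. So the permutation has each of the two
forms, in just one way.

Conversely, each of $\pi$ and $\pi'$ is a block of high entries followed by a
block of low entries, with the bold entry last and largest in its block. A
$132$ starts with its least entry, so it must lie in one block, and then it
cannot use the bold entry. It would therefore come from $\sigma$ or from
$\tau$, which is impossible.
\Bx

\begin{lemma}\label{rec132}
For $1\leq r\leq n$,
$$
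E_{n,r-1}(x)-E_{n,r}(x)=(x-1)\,C_{r-1}\,E_{n-r,0}(x).
$$
\end{lemma}

\noindent
{\bf Proof.} By Lemma \ref{split}, the left side is
$\sum_{(\sigma,\tau)}\bigl(x^{f_{r-1}(\pi')}-x^{f_r(\pi)}\bigr)$.
In passing from $\pi$ to $\pi'$, the entries from $\sigma$ grow by $1$ and the
entries from $\tau$ move one place to the left, so all of their drops decrease
by $1$. The bold entry has drop $-b\neq r$ in $\pi$ and drop $a$ in $\pi'$.
Hence $f_{r-1}(\pi')=f_r(\pi)+1$ if $a=r-1$, and $f_{r-1}(\pi')=f_r(\pi)$
otherwise. So the left side is $(x-1)\sum x^{f_r(\pi)}$, summed over the pairs
with $a=r-1$.

For such a pair, $\pi$ consists of $r$ entries followed by
$\tau\in S_{n-r}(132)$. The first $r$ entries have drops less than $r$, and
$\tau_j$ has drop $r+j-\tau_j$. Thus $f_r(\pi)=f(\tau)$, and the sum equals
$C_{r-1}E_{n-r,0}(x)$.
\Bx

\vskip 10pt
For example, $\sigma=21$ and $\tau=213$ give the following.
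$$
\begin{array}{r|rrrrrr}
\pi&5&4&\mathbf{6}&2&1&3\\ \hline
\mbox{drop}&-4&-2&\mathbf{-3}&2&4&3
\end{array}
\qquad
\begin{array}{r|rrrrrr}
\pi'&6&5&2&1&3&\mathbf{4}\\ \hline
\mbox{drop}&-5&-3&1&3&2&\mathbf{2}
\end{array}
$$

The main theorem follows. Write $a_n(x)=A_{n,0}(x)$, with $a_n(x)=0$ for
$n<0$. Formula (\ref{main}) is Theorem 5.1 of [RSZ], and the equality
$E_{n,r}=A_{n,r}$ is equivalent to the version in [ED].

\begin{thm}\label{thm}
For all $n,r\geq 0$ we have $E_{n,r}(x)=A_{n,r}(x)$, and
\begin{equation}\label{main}
E_{n,r}(x)=a_n(x)+(1-x)\sum_{i=1}^{r}C_{i-1}a_{n-i}(x).
\end{equation}
In particular, $s_n^k(132)=s_n^k(321)$ for all $0\leq k\leq n$.
\end{thm}

\noindent
{\bf Proof.} We induct on $n$. The difference $E_{n,r}-A_{n,r}$ is
$C_n-C_n=0$ for $r\geq n$, which settles $n=0$. For $1\leq r\leq n$, the right
sides of Lemmas \ref{rec321} and \ref{rec132} agree by induction, so the
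difference is unchanged when $r$ is replaced by $r-1$. It is therefore $0$ for
every $r\geq 0$.

Lemma \ref{rec321} gives $A_{n,i}-A_{n,i-1}=(1-x)C_{i-1}a_{n-i}$ for
$1\leq i\leq n$, and both sides vanish for $i>n$. Summing over $1\leq i\leq r$
yields (\ref{main}). The last statement is the case $r=0$.
\Bx

\section{\large Other Patterns and Enumeration}

The remaining equalities of [RSZ] follow by the symmetry used there.

\begin{cor}
For all $0\leq k\leq n$,
$$
s_n^k(132)=s_n^k(213)=s_n^k(321)
\qquad\mbox{and}\qquad
s_n^k(231)=s_n^k(312).
$$
\end{cor}

\noindent
{\bf Proof.} Conjugation by $i\mapsto n+1-i$ preserves the number of fixed
points. It reverses the order of both positions and values, so it exchanges
$S_n(132)$ with $S_n(213)$, and $S_n(231)$ with $S_n(312)$. Now apply
Theorem \ref{thm}.
\Bx

\vskip 10pt
Although the proof above did not need the numbers themselves, it also recovers
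the formulas that [RSZ] gives for them.

\begin{cor}
Let $\alpha\in\{132,213,321\}$. For $0\leq k\leq n$,
$$
s_n^k(\alpha)=\sum_{j=k}^{n}(-1)^{j-k}\binom{j}{k}\frac{j+1}{n+1}\binom{2n-j}{n}.
$$
Moreover, $s_n^0(\alpha)$ is the Fine number $F_n$, defined by $F_0=1$ and
$2F_n+F_{n-1}=C_n$ for $n\geq 1$.
\end{cor}

\noindent
{\bf Proof.} Put $\phi=\sum_n a_n(x)t^n$ and $\psi=\sum_n C_nt^n$. Taking $r=n$
in (\ref{main}) gives $\psi=\phi+(1-x)t\psi\phi$, so
$$
\phi=\frac{\psi}{1-(x-1)t\psi}=\sum_{j\geq 0}(x-1)^j\,t^j\psi^{j+1}.
$$
For $0\leq j\leq n$, the coefficient of $t^n$ in $t^j\psi^{j+1}$ is the ballot
number $\frac{j+1}{n+1}\binom{2n-j}{n}$ ([GKP], Section 5.4). Expanding
$(x-1)^j$ proves the formula. At $x=0$ we have $\phi=\psi/(1+t\psi)$. The
equation $\psi=1+t\psi^2$ gives $(2+t)\psi=(1+\psi)(1+t\psi)$, so
$(2+t)\phi=1+\psi$, which is the recurrence for $F_n$.
\Bx

\section*{\large References}
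\footnotesize
\parindent=0pt
\parskip=4pt

[AE] B. Adenbaum and S. Elizalde, Rowmotion on 321-Avoiding Permutations,
arXiv:2212.11347.

[BS] J. Bloom and D. Saracino, On Bijections for Pattern-Avoiding Permutations,
{\it J. Combin. Theory Ser. A} {\bf 116} (2009), 1271--1284.

[BS2] J. Bloom and D. Saracino, Another Look at Bijections for Pattern-Avoiding
Permutations, {\it Adv. Appl. Math.} {\bf 45} (2010), 395--409.

[ED] S. Elizalde and E. Deutsch, A Simple and Unusual Bijection for Dyck Paths
and Its Consequences, {\it Ann. Comb.} {\bf 7} (2003), 281--297;
arXiv:math/0306125.

[Eli] S. Elizalde, Fixed Points and Excedances in Restricted Permutations,
{\it Electron. J. Combin.} {\bf 18}(2) (2012), \#P29; arXiv:math/0212221.

[EP] S. Elizalde and I. Pak, Bijections for Refined Restricted Permutations,
{\it J. Combin. Theory Ser. A} {\bf 105} (2004), 207--219.

[GKP] R. Graham, D. Knuth, and O. Patashnik, \underline{Concrete Mathematics},
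2nd ed., Addison-Wesley, 1994.

[Knu] D. Knuth, \underline{The Art of Computer Programming}, vols. 1 and 3,
Addison-Wesley, 1973.

[Kra] C. Krattenthaler, Permutations with Restricted Patterns and Dyck Paths,
{\it Adv. Appl. Math.} {\bf 27} (2001), 510--530.

[Rob] A. Robertson, Restricted Permutations from Catalan to Fine and Back,
{\it S\'em. Lothar. Combin.} {\bf 50} (2004), B50g.

[RSZ] A. Robertson, D. Saracino, and D. Zeilberger, Refined Restricted
Permutations, {\it Ann. Comb.} {\bf 6} (2002), 427--444; arXiv:math/0203033.

[SS] R. Simion and F. Schmidt, Restricted Permutations,
{\it European J. Combin.} {\bf 6} (1985), 383--406.

\end{document}
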